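\documentclass[aip,jcp,reprint,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Two-structure thermodynamics of stretched water\\ with a structure-dependent liquid-vapor spinodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-structure equations of state reproduce the anomalies of supercooled and stretched water, and have been used to argue that the liquid-vapor spinodal does not retrace. In the version fitted to the TIP4P/2005 model, however, the spinodal is a prescribed curve shared by both structures, so its shape is an input. Here we let the structures differ in tensile strength and derive the spinodal. For a class of free energies with an arbitrary background liquid, we prove a sharp lower bound on the slope of the spinodal in terms of isochore slopes in denser states. For the simplest member of the class, we obtain the line of density extrema in closed form and a necessary and sufficient condition for a monotonic spinodal. For TIP4P/2005, we construct a family of equations of state that all coincide with the published fit above $-171$~MPa. We prove that their spinodal is monotonic from 195 to 300~K whenever the two strengths differ by at most 170~MPa. A member with a difference of 338~MPa has a retracing spinodal, so the observed density minima do not by themselves exclude retracing.
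\end{abstract}

\maketitle

\section{Introduction}

Cold water expands when cooled, and its compressibility and heat capacity rise steeply in the supercooled state.\cite{Debenedetti2003,SpeedyAngell} A leading explanation is a metastable liquid-liquid transition ending at a liquid-liquid critical point (LLCP).\cite{Poole1992} This hypothesis is now supported by simulations of realistic models\cite{Debenedetti2020} and by experiment.\cite{You2026}

The anomalies can be described by treating water as a mixture of a dense, disordered structure A and an open, ordered structure B that convert into each other.\cite{Tanaka2000} The resulting two-structure equation of state (TSEOS) represents both real water\cite{Holten2012} and the TIP4P/2005 model.\cite{Singh2016}

Under tension, the liquid is bounded by the liquid-vapor spinodal (LVS), which lies beyond the reach of experiments.\cite{Pallares2016,Holten2017} Speedy\cite{Speedy1982} conjectured that the LVS passes through a pressure minimum and retraces on cooling. Thermodynamics requires the slope of the LVS to have the sign of the expansivity in its immediate neighborhood.\cite{Speedy1982,DAntonio1986} This relation is local, and does not say what can be inferred about the LVS from states far from it.

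Biddle \emph{et al.}\cite{Biddle2017} added an LVS to the TSEOS and obtained an accurate description of TIP4P/2005, including its lines of extrema. They argued that the density minima of the model rule out retracing, and concluded that the LVS modifies the anomalies without causing them. Their LVS is a monotonic function assigned to both structures, and it cannot respond to a change of structure. Later Gibbs-energy formulations also inherit the LVS from a pure structure.\cite{Anisimov2018,Caupin2019,Duska2020} Anisimov \emph{et al.}\cite{Anisimov2018} pointed out that an LVS insensitive to the structural change is not generic.

Spinodals that do respond to structure have been calculated for particular microscopic and van der Waals-type models.\cite{Poole1994,Stokely2010,Chitnelawong2019,Troncoso2026} The closest earlier work is that of Caupin and Anisimov.\cite{Caupin2021} They parameterized the spinodal of an interconverting lattice fluid by the structural fraction, and a numerical scan of one interaction parameter revealed monotonic, non-monotonic, and Speedy-like regimes. Pazetti\cite{Pazetti2026} recently studied liquid-liquid criticality when the structures differ in both size and attraction. To our knowledge, none of these studies bounds the slope of the LVS by properties measured away from it.

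In this work, we derive the LVS from a TSEOS in which the structures have different tensile strengths. We prove such a bound for a class of models that includes the generic TSEOS of Ref.~\onlinecite{Anisimov2018}, in its linear form, and the lattice fluid of Ref.~\onlinecite{Caupin2021}. We then solve one member of the class and find the exact boundaries between its three regimes. Finally, we extend the equation of state of Ref.~\onlinecite{Biddle2017} without changing it in the fitted region, and establish a range of strength differences for which its LVS must be monotonic.

\section{Equation of state}

We set the gas constant to unity. Subscripts $T$, $P$, $V$, $x$ on a thermodynamic potential denote partial derivatives. The fraction of structure B is $x$, and
\begin{equation}
y=x-\tfrac12,\qquad q=x(1-x),\qquad \ell=\ln\frac{x}{1-x}.
\end{equation}
With $m=x\ln x+(1-x)\ln(1-x)$, the Gibbs energy of Ref.~\onlinecite{Biddle2017} is
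\begin{equation}
G=G^\mathrm{A}(T,P)+xG^\mathrm{BA}(T,P)+Tm+Wq .
\label{eq:G}
\end{equation}
Here $G^\mathrm{A}$ is a polynomial plus the term $g(P,P_s(T))$, where
\begin{equation}
g(P,p)=-\tfrac43\,c\,(P-p)^{3/2},\qquad c>0,
\label{eq:g}
\end{equation}
follows from Speedy's expansion.\cite{Speedy1982} This term does not contain $x$, so the LVS is the input curve $P_s(T)$.

For any $G(T,P,x)$, equilibrium requires $G_x=0$, and the compressibility is given by $V\kappa_T=-G_{PP}+G_{xP}^2/G_{xx}$. If $p$ varies with $x$, Eq.~\eqref{eq:g} adds to $G_{xx}$ a negative term that diverges as $P\to p$. Stability is then lost earlier, at $G_{xx}=0$. Differentiating $G_x=0$ along this spinodal gives
\begin{equation}
\left(\frac{dP}{dT}\right)_\mathrm{sp}=-\frac{G_{xT}}{G_{xP}} .
\label{eq:slopeG}
\end{equation}

To allow an arbitrary background liquid, we consider the molar Helmholtz energies
\begin{align}
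F&=F_0(T,w)-\mathcal P(x)\psi(w)+\mathcal U(x)-T\mathcal S(x),\notag\\
w&=V-\mathcal V(x),
\label{eq:F}
\end{align}
with all functions smooth. The structure contributes an energy $\mathcal U$, an entropy $\mathcal S$, a volume $\mathcal V$, and a pressure $\mathcal P\psi'$. The last of these makes the tensile strength depend on $x$. The choice $\mathcal P=0$ includes Eq.~\eqref{eq:G} with any $G^\mathrm{A}$ and with $G^\mathrm{BA}$ and $W$ linear in $T$ and $P$. A linear $\psi$ shifts the background isotherms in pressure. The choice $\psi=-1/w$ gives a composition-dependent van der Waals attraction. With $\mathcal V=0$, a quadratic $\mathcal P$, and a lattice-gas $F_0$, it is the model of Ref.~\onlinecite{Caupin2021}.

We denote the stiffness and thermal pressure coefficient at frozen structure by
\begin{equation}
K=-\left(\frac{\partial P}{\partial V}\right)_{T,x},\qquad
\gamma=\left(\frac{\partial P}{\partial T}\right)_{V,x},
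\end{equation}
and define
\begin{gather}
v=\mathcal V',\qquad s=-\mathcal S',\qquad h=\mathcal P'\psi',\notag\\
D=\mathcal U''-T\mathcal S''+P\mathcal V''-\mathcal P''\psi,\\
Z=h+Kv,\qquad B=D+hv .\notag
\end{gather}
The equilibrium condition is
\begin{equation}
F_x=Pv-\mathcal P'\psi+\mathcal U'+Ts=0,
\label{eq:eq}
\end{equation}
and a second differentiation gives
\begin{equation}
F_{xV}=-Z,\quad F_{xT}=s+\gamma v,\quad F_{xx}=B+vZ .
\label{eq:second}
\end{equation}
As usual,\cite{Caupin2021,Pazetti2026} a state is locally stable when the Hessian of $F$ in $(V,x)$ is positive definite. Its determinant is $KD-h^2$, so stability means $K>0$ and $KD>h^2$.

The slope of an equilibrium isochore, $\Gamma=(\partial P/\partial T)_V=\alpha_P/\kappa_T$, is
\begin{equation}
\Gamma=\gamma-\frac{(s+\gamma v)Z}{B+vZ}=\frac{\gamma B-sZ}{B+vZ}.
\label{eq:Gamma}
\end{equation}
In stable states it has the sign of the expansivity $\alpha_P$. On the spinodal, $KD=h^2$, it equals the slope of the spinodal, because $(\partial P/\partial V)_T$ vanishes there.\cite{Speedy1982} The identity
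\begin{equation}
DZ-hB=v\,(KD-h^2)
\label{eq:identity}
\end{equation}
then gives, for $D>0$ and $B\ne0$,
\begin{equation}
\left(\frac{dP}{dT}\right)_\mathrm{sp}=\frac{\gamma D-sh}{B}
=\gamma-\frac{h\,(s+\gamma v)}{B}.
\label{eq:slope}
\end{equation}

The simplest member of the class combines Eq.~\eqref{eq:g} with a regular solution. Its Gibbs energy is
\begin{align}
G={}&G_0(T)+V_0P-\tfrac43cu^3\notag\\
&+y(vP+\sigma T-\varepsilon)+Tm+Wq,\label{eq:simple}\\
u^2={}&P-P_0-\gamma T-\Pi y,\notag
\end{align}
with $u>0$ and constant coefficients, where $c,\gamma,v,\sigma>0$. The parameter $\Pi$ is the difference between the spinodal pressures of frozen B and frozen A. It is positive when B is the weaker structure. This model is Eq.~\eqref{eq:F} with $\mathcal V=vy$, $\mathcal P=\Pi y$, and $\psi=w-V_0=-2cu$. Thus
\begin{equation}
K=\frac uc,\quad h=\Pi,\quad s=\sigma+\ell,\quad D=\frac Tq-2W .
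\end{equation}

The TIP4P/2005 fit has a quadratic $G^\mathrm{BA}$ and lies outside the class \eqref{eq:F}, so we extend it separately. We choose a pressure $P_*$ below the fitted region and write $g=g_2+r$, where $g_2$ is the second-order Taylor polynomial of $g$ in $P$ about $P_*$. For $P\ge P_*$ we keep Eq.~\eqref{eq:G}. For $P<P_*$ we make the replacement
\begin{equation}
g(P,P_s)\ \longrightarrow\ g_2(P,P_s)+r(P,P_s+\Pi y).
\label{eq:match}
\end{equation}
Since $r=O[(P-P_*)^3]$, the fraction, density, entropy, and response functions are continuous at $P_*$. For $\Pi=0$ the published equation is recovered everywhere. For $\Pi\ne0$, a liquid of frozen composition has the stability limit $p=P_s(T)+\Pi y$.

With $z^2=P_*-p$, $\tau=(P-p)^{1/2}/z$, and $\xi=1-\tau^2$, the derivatives of $r$ that we need are
\begin{align}
r_p&=-\tfrac14cz(1-\tau)^3(3+\tau),\notag\\
k_1\equiv r_{pP}&=\frac cz\left(\frac1\tau-1-\frac\xi2\right),\label{eq:r}\\
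k_2\equiv-r_{pp}&=\frac cz\left(\frac1\tau-1-\frac\xi2-\frac{3\xi^2}{8}\right).\notag
\end{align}
The series of $1/\tau=(1-\xi)^{-1/2}$ has positive coefficients, and $\xi=(P_*-P)/z^2$. Hence $k_1>k_2>0$ for $p<P<P_*$, and $k_2$ is convex in $P$ and increasing in $p$.

\section{Simulation data}

No simulations or fits were performed for this work. Simulation data enter only through the published parameters in Table~\ref{tab:par}. For TIP4P/2005 we measure temperature in units of $T_\mathrm c$ and pressure in units of $\rho_\mathrm cRT_\mathrm c=85.43$~MPa, with $\rho_\mathrm c$ taken as a molar density. With $\Delta T=T-1$ and $\Delta P=P-1.9900$, the fitted functions are\cite{Biddle2017}
\begin{align}
G^\mathrm{BA}&=\lambda(\Delta T+a\Delta P+b\Delta T\Delta P+d\Delta P^2+f\Delta T^2),\notag\\
W&=2+\omega_0\Delta P,\qquad c=-\tfrac34(A_0+A_1\Delta T),\\
P_s&=S_0+S_1\Delta T+S_2\Delta T^2 .\notag
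\end{align}
The polynomial part of $G^\mathrm{A}$ does not enter Eq.~\eqref{eq:slopeG}.

The fit used isobars and isotherms down to $-170$~MPa,\cite{Gonzalez2016} and isochores of at least 920~kg\,m$^{-3}$. We take $P_*=-2$, or $-171$~MPa, where the fitted density is about 900~kg\,m$^{-3}$. Every member of the family \eqref{eq:match} therefore gives the same fitted densities, compressibilities, and heat capacities. This includes the density minima observed at $-125$ and $-170$~MPa.\cite{Gonzalez2016} The cavitation pressures used to choose $P_s(T)$, and part of the test data of Ref.~\onlinecite{Biddle2017}, lie below $P_*$. There the members differ.

\begin{table}
\caption{Parameters for TIP4P/2005, from Ref.~\onlinecite{Biddle2017}.\label{tab:par}}
\begin{ruledtabular}
\begin{tabular}{cccc}
Parameter&Value&Parameter&Value\\ \hline
$T_\mathrm c$&182 K&$f$&1.14576\\
$P_\mathrm c$&170 MPa&$\omega_0$&0.03\\
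$\rho_\mathrm c$&1017 kg\,m$^{-3}$&$A_0$&$-0.0547873$\\
$\lambda$&1.55607&$A_1$&$-0.0822462$\\
$a$&0.154014&$S_0$&$-5.40845$\\
$b$&0.125093&$S_1$&5.56087\\
$d$&0.00854418&$S_2$&$-2.5205$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Results and discussion}

Our first result bounds the slope of the LVS for the class \eqref{eq:F}. We assume
\begin{gather}
\gamma>0,\qquad \psi'>0,\qquad \psi''\le0,\notag\\
\mathcal P''\le0,\qquad \mathcal V''\le0,\qquad \mathcal S''\le\gamma\mathcal V''.
\label{eq:hyp}
\end{gather}
The second line says that mixing does not strengthen the liquid, contract it, or lower its entropy at fixed volume. These conditions hold for Eq.~\eqref{eq:simple}, for the linear TSEOS of Ref.~\onlinecite{Anisimov2018}, and for the lattice fluid of Ref.~\onlinecite{Caupin2021} with non-negative non-ideality. The functions $F_0$ and $\mathcal U$ are otherwise arbitrary, as are the sign and size of the strength difference. We call a line of equilibrium states with fixed $x$ an isopleth.

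\emph{Let state 1 be stable, with $s>0$, $v\ge0$, and $\Gamma_1\ge0$. Increase the volume along its isopleth, and suppose that stability is first lost at state 2. Then the slope of the spinodal at state 2 satisfies}
\begin{equation}
\Gamma_2\ \ge\ \min\{\gamma_2,\ \Gamma_1,\ \Gamma_1+\gamma_2-\gamma_1\}.
\label{eq:main}
\end{equation}

To prove this, we note that along the isopleth Eq.~\eqref{eq:second} gives $dT/dV=Z/(s+\gamma v)$, while $dP=\gamma\,dT-K\,dV$. Therefore
\begin{equation}
\frac{dD}{dV}=CZ-K\mathcal V''-\mathcal P''\psi'\ \ge\ CZ,
\label{eq:dD}
\end{equation}
where $C=(\gamma\mathcal V''-\mathcal S'')/(s+\gamma v)\ge0$. Also $dh/dV=\mathcal P'\psi''$, and $h$ keeps the sign of $\mathcal P'(x)$.

Suppose first that $h\ge0$. Then $Z\ge0$, so $D$ does not decrease, $h$ does not increase, and $B>0$. Let $\theta=Z/B$. By Eq.~\eqref{eq:identity}, $\theta\ge h/D$ in stable states, with equality on the spinodal. Hence
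\begin{equation}
\theta_2=\frac{h_2}{D_2}\le\frac{h_1}{D_1}\le\theta_1 .
\end{equation}
Equation~\eqref{eq:Gamma} reads $\Gamma=(\gamma-s\theta)/(1+v\theta)$, which decreases with $\theta$. Since $s$ and $v$ are constant on the isopleth,
\begin{equation}
\Gamma_2\ge\frac{\gamma_2-s\theta_1}{1+v\theta_1}
=\Gamma_1+\frac{\gamma_2-\gamma_1}{1+v\theta_1}.
\label{eq:strong}
\end{equation}
This implies Eq.~\eqref{eq:main}, because $v\theta_1\ge0$. The assumption $\Gamma_1\ge0$ was not used in this case.

Suppose now that $h<0$. Stability gives $B>-vZ$, so $B_1>0$ if $Z_1\le0$. If $Z_1>0$, then $\Gamma_1\ge0$ gives $\gamma_1B_1\ge sZ_1$, and again $B_1>0$. Now $h$ does not decrease, so for $v>0$ Eq.~\eqref{eq:dD} yields
\begin{equation}
\frac{dB}{dV}\ge CZ\ge-\frac Cv\,B .
\end{equation}
Integration gives $B_2>0$. For $v=0$ we have directly $B_2=D_2=h_2^2/K_2>0$. Equation~\eqref{eq:slope} then gives $\Gamma_2>\gamma_2$, which completes the proof.

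The bound is sharp. If $\mathcal V=0$ and $\psi$, $\mathcal P$, and $\mathcal S$ are linear, then $\Gamma-\gamma$ is constant along isopleths, and equality holds for $h\ge0$ and $\gamma_2\le\gamma_1$.

Equation~\eqref{eq:strong} gives a precise meaning to the statement that the LVS does not generate the density anomaly. Let B be the weaker structure and $\gamma_2\le\gamma_1$. Then the structural reduction $\gamma-\Gamma$ of the isochore slope is no larger at the LVS than in any of the denser states leading to it.

Equation~\eqref{eq:main} also provides a test. If $\gamma$ is constant, an isobar segment on which $\alpha_P>0$ guarantees a positive slope on the whole part of the LVS reached from it along isopleths. This holds however far the isobar is from the LVS, and it requires no knowledge of the non-ideality or of the strength difference. If $\gamma$ falls on stretching, the measured isochore slope must exceed that fall.

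For lattice-gas and van der Waals backgrounds, where $\gamma$ does fall, there is a complementary statement that needs no such margin. Take $\mathcal V=0$ and $\psi=-\rho$, with the density $\rho$ in units of close packing. For $s\neq0$, Eq.~\eqref{eq:eq} makes $T$, and hence $D$, linear in $\rho$ along an isopleth. Equation~\eqref{eq:Gamma} becomes
\begin{equation}
\Gamma=\frac\gamma D\left[D-s\mathcal P'\,\frac{\rho^2}{\gamma}\right].
\end{equation}
If $s\mathcal P'\le0$, this is positive. Otherwise the bracket is strictly convex in $\rho$, because $\rho^2/\gamma$ is strictly concave. Indeed, $\rho^2/\gamma=\rho(1-\rho)$ for the van der Waals fluid. For the lattice gas, $\gamma=-\ln(1-\rho)$, so $\rho^2/\gamma=\rho\int_0^1(1-\rho)^n\,dn$, and the integral is decreasing and concave. The states with $\alpha_P<0$ thus form a single interval on each stable isopleth segment. For all parameter values of the model of Ref.~\onlinecite{Caupin2021}, a density anomaly that has disappeared on stretching at fixed $x$ cannot return at the LVS.

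We now solve the model \eqref{eq:simple}, beginning with its density extrema. With $\mu=\gamma v$, $J=2W-v\Pi$, and $E=\varepsilon-vP_0$, the equilibrium condition becomes
\begin{equation}
T(s+\mu)=E+Jy-vu^2-2c\Pi u .
\label{eq:T}
\end{equation}
Let $\zeta=Z/\gamma=(\Pi+vu/c)/\gamma$, and consider $s>0$. Since $B=T/q-J$, the sign of $\Gamma$ is that of $T-q(J+s\zeta)$. By Eq.~\eqref{eq:T}, this is the sign of $E-\Phi$, where
\begin{equation}
\Phi=\frac{c^2}{v}(\gamma^2\zeta^2-\Pi^2)+q(s+\mu)(J+s\zeta)-Jy .
\label{eq:Phi}
\end{equation}
A zero of $\Gamma$ requires $\zeta>0$, and the quadratic equation $\Phi=E$ has at most one positive root $\zeta(x)$. The line of density extrema is therefore
\begin{gather}
T=q(J+s\zeta),\qquad u=\frac cv(\gamma\zeta-\Pi),\notag\\
P=P_0+\gamma T+\Pi y+u^2 .
\label{eq:TMD}
\end{gather}
On this line $KD-h^2=\zeta(su/c-\gamma\Pi)$, so its stable part is the one with $u>0$ and $su>c\gamma\Pi$.

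\emph{For $\sigma\ge1$, a stable isochore segment with $s>0$ meets at most one density maximum and, at a lower temperature, at most one density minimum. Minima occur only for $x>1/2$.} To see this, note that cooling along an isochore increases $x$, and that $d\zeta/dx=\nu\equiv v^2/(2c^2\gamma)$. With $t=2y$, we find $d\Phi/dx=(s+\mu)\Psi$, where
\begin{equation}
\Psi=2\zeta+\nu qs-t(J+s\zeta).
\end{equation}
At a density minimum $\Psi\le0$, while $\zeta>0$ and $J+s\zeta=T/q>0$. This forces $t>0$. At any zero of $\Psi$ with $t>0$ and $\zeta>0$,
\begin{equation}
\frac{d\Psi}{dx}=\nu\left[3-\frac{s(1+3t^2)}{2t}\right]-\zeta\left(\frac tq+\frac4t\right)<0,
\end{equation}
because $s\ge1+2t$ and $(1+2t)(1+3t^2)-6t\ge2/9$. After any zero of $\Gamma$ with $\Psi\le0$, the function $\Psi$ therefore stays negative and no further zero occurs. Two zeros with $\Psi>0$ cannot be consecutive, which proves the statement.

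The shape of the LVS in this model can be classified exactly. We assume
\begin{equation}
\Pi>0,\qquad W\ge0,\qquad \sigma^3\ge8\beta,\quad \beta\equiv c^2\gamma^2\Pi,
\label{eq:cond}
\end{equation}
and consider all compositions with $s+\mu>0$, for which cooling at constant volume favors B. The last inequality is mild. With magnitudes typical of TIP4P/2005 near its LVS ($\sigma\approx2.6$, $c\approx0.08$, $\gamma\approx2.7$), it allows $\Pi$ to reach several GPa.

By Eq.~\eqref{eq:T}, the stability condition $D>c\Pi^2/u$ is equivalent to $E>\Omega$, where
\begin{align}
\Omega(x,u)={}&vu^2+2c\Pi u-Jy\notag\\
&+q(s+\mu)\left(2W+\frac{c\Pi^2}{u}\right).
\end{align}
This function is strictly convex in $u$ and diverges as $u\to0$ and $u\to\infty$. The stable states of an isopleth thus form one interval $u_-<u<u_+$, possibly empty. Its expanded end $u_-$ is on the LVS, and its compressed end $u_+$ is on the liquid-liquid spinodal. We define $E_2=\sup_x\min_u\Omega$ and
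\begin{align}
E_1=\max_{t\ge0,\ ts\le2}\Big[&\frac{c^2\gamma\Pi^2(2s+\mu)}{s^2}-Jy\notag\\
&+q(s+\mu)\Big(2W+\frac{\Pi s}{\gamma}\Big)\Big],
\label{eq:E1}
\end{align}
which is the maximum of an elementary function of $x$ alone.

\emph{The LVS exists and has a positive slope at every composition if and only if $E>E_1$. Moreover, $E_2<E_1$. For $E_2<E<E_1$, the LVS exists at every composition, but its slope changes sign at least twice. For $E<E_2$, a range of compositions has no stable state, and at an edge of this range the LVS joins the liquid-liquid spinodal.}

For the proof, Eq.~\eqref{eq:slope} with $D=c\Pi^2/u$ shows that the slope is positive exactly when $u<u_*$. Here $u_*=c\gamma\Pi/s$ for $s>0$, and $u_*=\infty$ otherwise. Let
\begin{equation}
M_1(x)=\min_{u\le u_*}\Omega,\qquad M_2(x)=\min_u\Omega .
\end{equation}
The LVS exists at $x$ when $E>M_2$. Its slope is positive when $E>M_1$, zero when $M_2<E=M_1$, and negative when $M_2<E<M_1$. For $s>0$,
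\begin{equation}
\frac{\partial\Omega}{\partial u}(x,u_*)=\frac{2c\Pi(s+\mu)}{s}\left(1-\frac{qs^3}{2\beta}\right).
\end{equation}
If $qs^3>2\beta$, then $M_1=\Omega(x,u_*)>M_2$, and $M_1$ is the bracket in Eq.~\eqref{eq:E1}. Its derivative is
\begin{equation}
\frac{M_1'}{s+\mu}=\frac{2\Pi}{\gamma}\left(1-\frac{\beta}{qs^3}\right)-t\left(2W+\frac{\Pi s}{\gamma}\right).
\label{eq:Ma}
\end{equation}
If $qs^3\le2\beta$, then $M_1=M_2$ and
\begin{equation}
M_1'=v\Pi+\frac{c\Pi^2}{u}-t(s+\mu)\left(2W+\frac{c\Pi^2}{u}\right),
\label{eq:Mb}
\end{equation}
evaluated at the minimizer $u\le u_*$.

Both expressions are positive for $t\le0$, and both are negative for $t>0$, $ts\ge2$. For Eq.~\eqref{eq:Mb}, the latter follows because $u\le u_*$ implies $v\Pi\le\mu c\Pi^2/(su)$, so that $M_1'\le(c\Pi^2/u)(s+\mu)(1/s-t)$. The maximum of $M_1$ is therefore attained only in the interval $t>0$, $ts<2$. In that interval $d\ln(qs^3)/dx=(3/s-t)/q>0$, so $qs^3>\sigma^3/4\ge2\beta$. Hence $\max M_1=E_1$, which proves the first statement.

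Next, $M_2<M_1\le E_1$ inside the interval. At its ends and outside it, $M_2$ is bounded by the end values of $M_1$, which are below $E_1$. By continuity $E_2<E_1$. For $E_2<E<E_1$, the slope is negative near the maximum of $M_1$. It is positive at both ends of the composition range, where $qs^3<2\beta$ and $M_1=M_2<E$. Finally, for $E<E_2$ some isopleths have no stable state, and $u_-=u_+$ where $M_2=E$. This completes the proof.

The last regime contains a continuous stability limit of the kind proposed by Speedy. The intermediate regime is the one found numerically in Ref.~\onlinecite{Caupin2021}. In the model \eqref{eq:simple} it is unavoidable: it separates the other two for all parameters satisfying Eq.~\eqref{eq:cond}, however small the strength difference. It is absent for $\Pi=0$, where the slope of the LVS is $\gamma$.

We now return to TIP4P/2005 and the family \eqref{eq:match}, keeping all the fitted terms. For $P<P_*$,
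\begin{align}
G_x&=G^\mathrm{BA}+T\ell-2Wy+\Pi r_p,\notag\\
G_{xx}&=D-\Pi^2k_2,\qquad G_{xP}=v+\Pi k_1,\label{eq:der}\\
G_{xT}&=s-\Pi\gamma k_2+\Pi(c'/c)\,r_p,\notag
\end{align}
where $c'=dc/dT>0$, and now
\begin{align}
\gamma&=dP_s/dT,\qquad D=T/q-2W,\notag\\
s&=\lambda(1+b\Delta P+2f\Delta T)+\ell,\\
v&=\lambda(a+b\Delta T+2d\Delta P)-2\omega_0y.\notag
\end{align}
We consider $0.0714\le\Delta T\le0.6484$, which covers 195 to 300~K. Since $1/q=2+2\cosh\ell\ge4+\ell^2$ and $\Delta P\le-3.99$,
\begin{equation}
D\ge0.239+4\Delta T+T\ell^2 .
\label{eq:Dbound}
\end{equation}

The matching requires $P_*-P_s>\Pi y$ at equilibrium on the isobar $P_*$. On that isobar, $y$ and $G^\mathrm{BA}$ have opposite signs, and Eq.~\eqref{eq:Dbound} gives $|y|\le|G^\mathrm{BA}|/(0.239+4\Delta T)$. For $\Delta T\le0.29$, we have $P_*-P_s>2$ and $|y|<1/2$. For $0.29\le\Delta T\le0.47$, we have $P_*-P_s>1.35$ and $|y|<0.27$. At higher temperatures, $P_*-P_s>0.85$ and $-0.25<y<0$. The construction is thus well defined for $-2\le\Pi\le4$.

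\emph{For $|\Pi|\le2$, which includes all strength differences up to 170~MPa, the LVS has a positive slope at every point between 195 and 300~K.} This is immediate for $\Pi=0$. Otherwise, a spinodal point has $P_s-1<P<P_*$, so $-8.02<\Delta P<-3.99$. Table~\ref{tab:par} then gives
\begin{gather}
\ell+0.24\le s\le\ell+0.78+3.566\,\Delta T,\notag\\
0<v<0.164+0.195\,\Delta T,\qquad \gamma T>3.77 .
\label{eq:bounds}
\end{gather}
On the spinodal, $\Pi k_2=D/\Pi$.

For $0<\Pi\le2$, Eq.~\eqref{eq:der} gives $G_{xP}>0$ and $G_{xT}\le s-\gamma D/2$. Using $\gamma T\ell^2-2\ell\ge-1/(\gamma T)$, we obtain
\begin{align}
\gamma D-2s\ge{}&\big[\gamma(0.239+4\Delta T)-1.56-7.132\,\Delta T\big]\notag\\
&-1/(\gamma T).
\end{align}
The bracket is a concave quadratic in $\Delta T$, with values 0.659 and 0.309 at the ends of the range, whereas $1/(\gamma T)<0.266$. Thus $G_{xT}<0$.

For $-2\le\Pi<0$, Eqs.~\eqref{eq:Dbound} and \eqref{eq:bounds} give $G_{xP}\le v-D/2<0$ and
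\begin{equation}
G_{xT}\ge s+\gamma D/2\ge0.24+\ell+1.88\,\ell^2>0 .
\end{equation}
In both cases the slope \eqref{eq:slopeG} is positive, as claimed.

\begin{table}
\caption{Values from Eqs.~\eqref{eq:r} and \eqref{eq:der} at $x=1/2$ and $\tau=1/4$, with $\Pi$ chosen so that $G_{xx}=0$. Here $r_p=-0.34277\,cz$, $k_1=2.53125\,c/z$, and $k_2=2.20166\,c/z$.\label{tab:ex}}
\begin{ruledtabular}
\begin{tabular}{ccc}
&$\Delta T=0.58$&$\Delta T=0.59$\\ \hline
$c$&0.07687&0.07748\\
$z$&1.0154&1.0025\\
$P$&$-2.9666$&$-2.9421$\\
$D$&2.617&2.656\\
$\Pi$&3.963&3.951\\
$G^\mathrm{BA}$&0.0814&0.1137\\
$G_x$&$-0.0246$&0.0085\\
$G_{xT}$&0.83&0.88\\
$G_{xP}$&0.98&1.00
\end{tabular}
\end{ruledtabular}
\end{table}

Some restriction on $\Pi$ is necessary: \emph{the family contains a member with $\Pi\approx3.95$ whose LVS retraces.} To find it, we set $x=1/2$ and $\tau=1/4$, and impose $G_{xx}=0$ by choosing $\Pi=(D/k_2)^{1/2}$. Table~\ref{tab:ex} shows that $G_x$ changes sign between $\Delta T=0.58$ and 0.59, while $G_{xT}$ and $G_{xP}$ remain close to 0.85 and 1. There is therefore an equilibrium spinodal point in this interval. It lies at about 289~K and $-252$~MPa, for $\Pi=338$~MPa. Its slope is $-0.41$~MPa\,K$^{-1}$, against $+1.22$~MPa\,K$^{-1}$ for $P_s(T)$.

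This point is reached by stretching the fitted liquid isothermally. At $x=1/2$, $G_{xx}$ is concave in $P$, positive at $P_*$, and zero at the point found, so it is positive in between. It is larger still for $x<1/2$. In the same pressure range, $G_x>0$ at $x=1/2$, because $G_{xP}>0$. There is thus a unique equilibrium fraction below $1/2$, and it connects the isobar $P_*$ continuously to the spinodal point.

This member has the same density maxima and minima as the published fit on every isobar down to $-170$~MPa. Each of its frozen compositions has a monotonic spinodal. The observed minima are therefore compatible with retracing, contrary to the argument of Ref.~\onlinecite{Biddle2017}. An earlier version of that analysis did note a possible exception, a separate and unobserved line of density maxima.\cite{Biddle2016} The example also shows that our upper limit $\Pi=2$ is within a factor of two of the best possible. We do not propose this member as a description of TIP4P/2005, since direct estimates of the LVS give a positive slope.\cite{Gonzalez2016} Those estimates are the evidence against it.

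\section{Conclusion}

We have extended two-structure thermodynamics so that the liquid-vapor spinodal follows from the tensile strengths of the two structures. Under the sign conditions \eqref{eq:hyp}, its slope obeys the sharp bound \eqref{eq:main} for any background liquid and any non-ideality. In the simplest model, the line of density extrema and the threshold for retracing are explicit. For TIP4P/2005, the published description of the fitted region is retained exactly. Given that each frozen structure has a monotonic spinodal, the equilibrium spinodal is proved to be monotonic from 195 to 300~K for strength differences of up to 170~MPa of either sign.

These results are mean-field statements about local stability with one structural variable. They do not improve the accuracy of the fit or its location of the LLCP, and we have not determined $\Pi$ for TIP4P/2005. That would require fitting states below $-171$~MPa. For real water, the bound identifies a useful measurement well short of the spinodal: the slopes of isochores at tensions beyond the end of the line of density maxima.

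\end{document}
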